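\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{On the radius of convergence of random perturbation series for eigenvalues and eigenprojections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The perturbation series for an eigenvalue and its eigenprojection are known to converge if a weighted operator norm of the perturbation is small. We determine their radius of convergence in two basic random models. For an empirical covariance operator with independent Karhunen--Lo\`eve coefficients, the inverse radius is asymptotically the largest modulus on an explicit ellipse, which depends on the spectrum only through two traces. For a Wigner perturbation it is the Hilbert--Schmidt norm of the reduced resolvent, so that the series converge exactly up to the Baik--Ben Arous--P\'ech\'e transition. Both formulas hold for general spectra under a mild gap condition and do not depend on the distribution of the entries. We also prove dimension-free error bounds for Taylor approximations of all orders under four moments.
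\end{abstract}

\section{Introduction}

Let $\Sigma$ and $E$ be real symmetric $d\times d$ matrices, and let $\lambda_j$ be a simple eigenvalue of $\Sigma$ with eigenprojection $P_j$. For small complex $t$, the matrix $\Sigma+tE$ has a simple eigenvalue near $\lambda_j$. This eigenvalue and its eigenprojection are given by the perturbation series
\begin{equation}\label{EqSeries}
\lambda_j(t)=\sum_{m\ge0}\lambda_j^{(m)}t^m,\qquad P_j(t)=\sum_{m\ge0}P_j^{(m)}t^m .
\end{equation}
Much of the theory of principal component analysis rests on evaluating these series at $t=1$, with $E=\hat\Sigma-\Sigma$ the error of an empirical covariance operator. This paper asks when that is legitimate.

The classical sufficient condition is $\|E\|_\infty<g_j/2$, where $g_j$ is the spectral gap; see Kato \cite{K95}. Wahl \cite{W19} showed that $E$ may first be weighted on both sides by the square root of the reduced resolvent. For $n$ sub-Gaussian observations, his weighted condition holds with high probability if
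\begin{equation}\label{EqWahl}
\frac{\lambda_j}{g_j}\Big(\sum_{k\ne j}\frac{\lambda_k}{|\lambda_k-\lambda_j|}+\frac{\lambda_j}{g_j}\Big)\le cn .
\end{equation}
The weighted condition underlies the limit theorems of Jirak and Wahl \cite{JW24}, and Stankewitz and Wahl \cite{SW26} have extended the series to multiple eigenvalues and kernel matrices. Other refinements of operator norm bounds for random perturbations are due to Zhong \cite{Z17}, Tran and Vu \cite{TV25}, and Dinh, Le and Ho \cite{DLH26}. None of these works locates the point at which \eqref{EqSeries} stops converging. That point is governed by collisions of eigenvalues at complex $t$. For random $E$, such collisions have been studied in the physics literature \cite{ZVW83} and by Shapiro and Zarembo \cite{SZ17}. As far as we know, the radius of convergence for a given eigenvalue has not been determined in high dimensions.

We determine it for empirical covariance operators and for Wigner perturbations. In the first case, put
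\begin{equation}\label{EqAB}
a=\frac1n\sum_{k\ne j}\frac{\lambda_k}{\lambda_k-\lambda_j},\qquad
b=\frac1n\sum_{k\ne j}\frac{\lambda_k^2}{(\lambda_k-\lambda_j)^2},\qquad s=\max(b,|a|)^{1/2}.
\end{equation}
We show that both series have radius of convergence $(1+o_\P(1))/\kappa$, where
\begin{equation}\label{EqKappa}
\kappa=\max_{z\in\mathbb C,\ |z|=s}\Big|z-a+\frac az\Big| .
\end{equation}
They therefore converge at $t=1$ if $\kappa<1$ and diverge if $\kappa>1$. When $\kappa$ is of order one, the only assumption on the spectrum is $g_j/\lambda_j\ge n^{-1/2+c}$ for some $c>0$. For Gaussian data this is close to necessary, because the series diverge as soon as $g_j/\lambda_j=o(n^{-1/2})$. For a Wigner perturbation, the inverse radius is the Hilbert--Schmidt norm of the reduced resolvent.

The true range of convergence can be polynomially larger than \eqref{EqWahl}. If $\lambda_k=e^{-k^\nu}$ with $1/2<\nu\le1$, then \eqref{EqWahl} requires $j\le cn^{1/(2-\nu)}$. We find that the series converge up to $j\sim(3-2\sqrt2)n$ and diverge beyond.

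The proof of convergence uses no operator norm estimate. We follow the eigenvalue for complex $t$ as a zero of a normalized characteristic polynomial. The idea of controlling such a polynomial by an orthogonal expansion and by sums over cycles comes from Basak and Zeitouni \cite{BZ20} and Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG22}. Fran\c cois and Garc\'ia-Zelada \cite{FG23} combine it with a Joukowski parametrization for the elliptic Ginibre ensemble. Here we need a second moment bound that is sharp for every spectrum, and a factorization in two complex variables with a polynomial error rate. For divergence, we show that the fluctuations of $\lambda_j(t)$ behave like a power series with independent Gaussian coefficients. Such a series has a natural boundary \cite{Ka85}, and a quantitative form of this fact forces a singularity of $\lambda_j(t)$.

\subsection*{Further notation}
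Throughout, $2\le d<\infty$, and no constant depends on $d$. We write $\Sigma=\sum_k\lambda_kP_k$ with $\lambda_1\ge\dots\ge\lambda_d$ and $P_k=u_ku_k^T$, and express all matrices in the basis $(u_k)$. The reduced resolvent is $R_j=\sum_{k\ne j}(\lambda_k-\lambda_j)^{-1}P_k$. The operator and Hilbert--Schmidt norms are $\|\cdot\|_\infty$ and $\|\cdot\|_2$. The radii of convergence of the first and second series in \eqref{EqSeries} are denoted by $\rho_j$ and $\rho_j'$. Since $\lambda_j(t)=\tr((\Sigma+tE)P_j(t))$, we have $\rho_j'\le\rho_j$. Asymptotic statements refer to sequences of models in which everything may vary except the moment bounds.

\section{Main results and some consequences}

\subsection{The radius of convergence}
Suppose that $\lambda_d>0$, and set $g_j=\min(\lambda_{j-1}-\lambda_j,\lambda_j-\lambda_{j+1})>0$ with $\lambda_0=\infty$ and $\lambda_{d+1}=0$. Let $X_1,\dots,X_n$ be independent copies of $X=\sum_k\lambda_k^{1/2}\eta_ku_k$, and let
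\[
\hat\Sigma=\frac1n\sum_{i=1}^nX_iX_i^T,\qquad E=\hat\Sigma-\Sigma .
\]
We write $\hat\lambda_j$ for the $j$-th largest eigenvalue of $\hat\Sigma$ and $\hat P_j$ for its eigenprojection.

\begin{assumption}\label{A4}
The $\eta_k$ are independent, with $\E\eta_k=0$, $\E\eta_k^2=1$ and $\E\eta_k^4\le L$ for an integer $L\ge2$.
\end{assumption}

\begin{assumption}\label{AAll}
Assumption \ref{A4} holds, and $\max_k\E|\eta_k|^l\le L_l<\infty$ for every $l\ge1$.
\end{assumption}

The quantity $\kappa$ in \eqref{EqKappa} satisfies $s\le\kappa\le|a|+2s$. The small parameter in our first result is
\[
\eps=\max\Big(\frac{\lambda_j}{g_js\sqrt n},\frac1{\sqrt n}\Big).
\]
It is small when $n$ is large and no single gap accounts for a noticeable part of $s$.

\begin{thm}\label{ThmRadius}
Suppose that Assumption \ref{AAll} holds and that $\eps\to0$. Let $\delta>0$.
\begin{itemize}
\item[(i)] We have $\P(1/\rho_j'\le\kappa+\delta s)\to1$.
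\item[(ii)] If $\eps\le(s\sqrt n)^{-c}$ for some fixed $c>0$, then $\P(1/\rho_j\ge\kappa-\delta s)\to1$.
\end{itemize}
In particular, under the condition in (ii), $\kappa\rho_j\to1$ and $\kappa\rho_j'\to1$ in probability.
\end{thm}

\begin{remark}
The squared modulus in \eqref{EqKappa} is a quadratic polynomial in $\cos(\arg z)$. Maximizing it gives
\begin{equation}\label{EqKappaExplicit}
\kappa=\begin{cases}(s+|a|/s)\sqrt{1+|a|/4}&\text{if $a<0$ and $s+a/s\le4$,}\\ |a|+s+a/s&\text{otherwise.}\end{cases}
\end{equation}
\end{remark}

\subsection{Error bounds for Taylor approximations}
Set
\[
v=b-a=\frac1n\sum_{k\ne j}\frac{\lambda_j\lambda_k}{(\lambda_k-\lambda_j)^2},\qquad \bar s=s+\frac{\lambda_j}{g_j\sqrt n}.
\]
Then $\E\|P_j^{(1)}\|_2^2=2v$ and $v\le2s^2$. For $\Theta,C>0$, let $\mathcal G(\Theta,C)$ be the event that $\rho_j'>1/\Theta$, that $\lambda_j(t)$ is a simple eigenvalue of $\Sigma+tE$ for all $|t|\le1/\Theta$, and that for all $m\ge1$,
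\begin{equation}\label{EqCoeff}
\|P_j^{(m)}\|_2\le C\frac{\sqrt v}{\bar s}\,\Theta^m,\qquad
|\lambda_j^{(m)}|\le C\lambda_j\Big(\frac1{\bar s\sqrt n}+\frac{|a|}{\bar s^2}\Big)\Theta^m .
\end{equation}
If this event holds with $\Theta<1$, then $\lambda_j(t)$ remains the $j$-th largest eigenvalue for $0\le t\le1$. Hence, simultaneously for all $p\ge1$,
\begin{equation}\label{EqRemainder}
\begin{split}
\Big\|\hat P_j-\sum_{m<p}P_j^{(m)}\Big\|_2&\le C\frac{\sqrt v}{\bar s}\frac{\Theta^p}{1-\Theta},\\
\Big|\hat\lambda_j-\sum_{m<p}\lambda_j^{(m)}\Big|&\le C\lambda_j\Big(\frac1{\bar s\sqrt n}+\frac{|a|}{\bar s^2}\Big)\frac{\Theta^p}{1-\Theta}.
\end{split}
\end{equation}

\begin{thm}\label{ThmTaylor}
\leavevmode
\begin{itemize}
\item[(i)] Under Assumption \ref{A4}, there is a constant $C$ depending only on $L$ such that, for all $\Sigma$, $j$, $n$ and $M\ge1$,
\[
\P\big(\mathcal G(|a|+M\bar s,C)\big)\ge1-C/M^2 .
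\]
\item[(ii)] Suppose that Assumption \ref{AAll} holds and that $\eps\to0$. Then, for every $\delta>0$,
\[
\lim_{C\to\infty}\liminf\P\big(\mathcal G(\kappa+\delta s,C)\big)=1 .
\]
\end{itemize}
\end{thm}

\begin{remark}
We show in Section \ref{SecCons} that
\begin{equation}\label{EqSbar}
\Big|a-\frac{j-1}n\Big|\le v,\qquad\frac{\lambda_j}{g_j}\le1+\sqrt{nv},\qquad \bar s^2\asymp\frac jn+v,
\end{equation}
the last with absolute constants. By (i), the series thus converge as soon as $j/n$ and the linear term $P_j^{(1)}$ are small. Condition \eqref{EqWahl} implies this, but is much more restrictive; see Section \ref{SecAppl}.
\end{remark}

\subsection{A sharp threshold for convergence}

\begin{corollary}\label{CorThreshold}
Suppose that Assumption \ref{AAll} holds, that $n\to\infty$, that $g_j/\lambda_j\ge n^{-1/2+c}$ for some fixed $c>0$, and that $\kappa\to\kappa_\infty\in[0,\infty)$. If $\kappa_\infty>1$, then with probability tending to one both series \eqref{EqSeries} diverge at $t=1$. If $\kappa_\infty<1$, then with probability tending to one they converge absolutely to $\hat\lambda_j$ and $\hat P_j$. In the latter case
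\[
\limsup_{p\to\infty}\Big\|\hat P_j-\sum_{m<p}P_j^{(m)}\Big\|_2^{1/p}\longrightarrow\kappa_\infty\quad\text{in probability,}
\]
and the same holds for the eigenvalue.
\end{corollary}

When the linear term is small, the threshold no longer depends on the spectrum.

\begin{corollary}\label{CorIndex}
Suppose that Assumption \ref{AAll} holds, that $n\to\infty$, that $v\le n^{-c}$ for some fixed $c>0$, and that $j/n\to\gamma\in[0,\infty)$. Then Corollary \ref{CorThreshold} applies with $\kappa_\infty=\gamma+2\sqrt\gamma$. Thus the threshold for convergence is $\gamma=3-2\sqrt2$.
\end{corollary}

The next bound holds for every spectrum and shows that a gap condition is needed.

\begin{proposition}\label{PropGap}
If $X$ is Gaussian, then $\E\rho_j^{1/8}\le C(\sqrt n\,g_j/\lambda_j)^{1/8}$ with an absolute constant $C$.
\end{proposition}

For Gaussian data with $\bar s\le1$ and $\bar s\asymp\lambda_j/(g_j\sqrt n)$, a case excluded from Theorem \ref{ThmRadius}, the radius is therefore of order $1/\bar s$ in probability. We do not know whether $\eps\to0$ alone suffices in Theorem \ref{ThmRadius}(ii).

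\subsection{Extension to Wigner perturbations}
Now let $\Sigma$ have arbitrary real eigenvalues, with $\lambda_j$ simple. Let $E=W$ be symmetric with independent centered entries $W_{kl}$, $k\le l$, in the basis $(u_k)$. Suppose that $\E W_{kl}^2=1$ for $k<l$ and that $\E W_{kl}^4\le L$ for $k\le l$. This includes the Gaussian orthogonal ensemble with any $\Sigma$.

\begin{thm}\label{ThmWigner}
There is a constant $C$ depending only on $L$ such that
\[
\P(1/\rho_j'\le M\|R_j\|_2)\ge1-C/M^2\qquad\text{for all }M\ge1 .
\]
Suppose further that each moment of the entries is bounded uniformly and that $\eps:=\|R_j\|_\infty/\|R_j\|_2\to0$. Then $\P(\rho_j'\|R_j\|_2\ge1-\delta)\to1$ for every $\delta>0$. If also $\eps\le d^{-c}$ for some fixed $c>0$, then
\[
\rho_j\|R_j\|_2\to1\quad\text{and}\quad\rho_j'\|R_j\|_2\to1\quad\text{in probability.}
\]
\end{thm}

\section{Proof of the main results}
Until Section \ref{SecWigner} we treat the empirical covariance operator, scaled so that $\lambda_j=1$. We write $x_k=\lambda_k/(\lambda_k-1)$ for $k\ne j$. Let $Z=(\eta_{ik})$ be the $n\times d$ matrix of Karhunen--Lo\`eve coefficients, so that $\hat\Sigma=n^{-1}\Sigma^{1/2}Z^TZ\Sigma^{1/2}$.

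\subsection{Preliminary lemmas}
For $y\in\mathbb C^d$ and $h\in\mathbb C$, let $D_y=\operatorname{diag}(y)$ and
\[
F(y,h)=e^{nh}\det\begin{pmatrix}I_d-D_y&-n^{-1}D_yZ^T\\ Z&(1-h)I_n\end{pmatrix}.
\]
This function is affine in each $y_k$. We expand it over the complete bipartite graph whose vertices are the rows and the columns of $Z$, with the variable $\eta_e=\eta_{ik}$ on the edge $e=\{i,k\}$.

A \emph{cycle} $\gamma$ of length $|\gamma|=1$ is a single edge $e$, and we set $\eta_\gamma=\eta_e^2-1$. A cycle of length $\ell\ge2$ is an unoriented simple closed path through $\ell$ rows and $\ell$ columns, and we set $\eta_\gamma=2(-1)^{\ell-1}\prod_{e\in\gamma}\eta_e$. A \emph{family} $\Gamma$ is a possibly empty set of vertex-disjoint cycles. Let $S(\Gamma)$ be its set of columns, $|\Gamma|=|S(\Gamma)|$, and $\eta_\Gamma=\prod_{\gamma\in\Gamma}\eta_\gamma$.

A family is determined by its edges, and each edge carries a centered factor. Hence the $\eta_\Gamma$ are orthogonal in $L^2$. Moreover, if $|S|=m\le n$, then
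\begin{equation}\label{EqCount}
\sum_{\Gamma:S(\Gamma)=S}\E\eta_\Gamma^2\le\frac{n!}{(n-m)!}\,L(L+1)\cdots(L+m-1)\le\frac{n!\,m!}{(n-m)!}(m+1)^L .
\end{equation}
Indeed, a family with oriented cycles corresponds to a permutation of $S$ together with an injection of $S$ into the rows. Each oriented cycle carries weight at most $L$, and the sum of $L^{\text{number of cycles}}$ over all permutations of $S$ is $L(L+1)\cdots(L+m-1)$.

\begin{lemma}\label{LemExpansion}
We have $F=\sum_{m\ge0}F_m$, where
\[
F_m=n^{-m}\sum_{|\Gamma|=m}\eta_\Gamma\,c_{S(\Gamma)}\prod_{k\in S(\Gamma)}y_k .
\]
Here, with $N=n-|S|$, $\chi=\xi-1$, and the integral over any circle around the origin,
\begin{equation}\label{EqCS}
c_S=\frac{N!}{n^N}\oint\xi^{-N}e^{n\xi-nh\chi}\prod_{k\notin S}(1+y_k\chi)\,\frac{d\xi}{2\pi i\xi}.
\end{equation}
\end{lemma}

\begin{proof}
Apply the Leibniz formula. The two orientations of a cycle $\gamma$ of length $\ell\ge2$ together contribute $n^{-\ell}\eta_\gamma\prod_{k\in S(\gamma)}y_k$. A transposition of row $i$ and column $k$ contributes $n^{-1}y_k(\eta_{ik}^2-1)+n^{-1}y_k$. Collecting the fixed points and the terms $n^{-1}y_k$ gives the expansion with
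\[
c_S=e^{nh}\sum_{S'\subseteq S^c,\,|S'|\le N}\frac{N!\,(1-h)^{N-|S'|}}{(N-|S'|)!\,n^{|S'|}}\prod_{k\in S'}y_k\prod_{k\notin S\cup S'}(1-y_k).
\]
The sum is $N!\,n^{-N}$ times the coefficient of $\xi^N$ in $e^{n(1-h)\xi}\prod_{k\notin S}(1-y_k+y_k\xi)$.
\end{proof}

The next lemma is the source of the sharp constant, because it holds for every $q<1$.

\begin{lemma}\label{LemSecond}
Suppose that Assumption \ref{A4} holds, that $\sum_k|y_k|^2\le qn$ with $q<1$, and that $|\sum_ky_k-nh|\le K\sqrt n$. Then there are $c,C>0$ depending only on $q,K,L$ such that
\[
\E|F_m|^2\le Ce^{-cm},\qquad\E|F|^2\le C,\qquad n\,\E|\partial F/\partial y_k|^2\le C .
\]
\end{lemma}

\begin{proof}
Let $N=n-m$ and $0^0=1$. In \eqref{EqCS} we take the circle $|\xi|^2=N/n$; for $N=0$ this means evaluation at $\xi=0$. On this circle,
\[
n\Re\xi=n-m/2-n|\chi|^2/2 .
\]
Write $|c_S|^2$ as a double integral, with second variable $\chi'=\xi'-1$. The inequalities $2|xx'|\le|x|^2+|x'|^2$ and $1+x\le e^x$ give
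\[
|1+y_k\chi||1+y_k\chi'|+\frac mn|y_k|^2\le\exp\Big(\Re\big(y_k(\chi+\chi')\big)+|y_k|^2\Big(\frac{|\chi|^2+|\chi'|^2}2+\frac mn\Big)\Big).
\]
Multiply over $k$, and keep on the left only the terms in which the second summand is chosen exactly $m$ times. Integrating, we obtain
\[
\sum_{|S|=m}|c_S|^2\prod_{k\in S}|y_k|^2\le\frac{N!^2}{n^{2N}}\Big(\frac nN\Big)^N\Big(\frac nm\Big)^me^{2n-(1-q)m}J^2,
\]
where $J$ is the mean of $\exp(-(1-q)n|\chi|^2/2+K\sqrt n|\chi|)$ over the circle. This integrand is at most $C\exp(-(1-q)n|\chi|^2/4)$, and $|\chi|^2=(1-|\xi|)^2+|\xi||e^{i\arg\xi}-1|^2$. Hence $J^2\le C/\sqrt{n(N+1)}$. By orthogonality, \eqref{EqCount} and Stirling's formula,
\[
\E|F_m|^2\le(m+1)^L\,\frac{n!}{n^n}\frac{N!}{N^N}\frac{m!}{m^m}\,e^{2n-(1-q)m}J^2\le C(m+1)^{L+1}e^{-(1-q)m}.
\]
This proves the first two claims. Since $F$ is affine in $y_k$, its derivative equals its difference quotient with increment $\sqrt n(1-\sqrt q)/2$. The shifted vector satisfies the assumptions with larger $q<1$ and $K$, which gives the third claim.
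\end{proof}

We now relate $F$ to the eigenvalue problem. Fix a scale $\sigma\ge s$. For complex $\zeta$ and $\omega$, set
\[
z=\frac\sigma\zeta,\qquad\tau=z-a+\frac az,\qquad w=1+\frac\omega{\sigma\sqrt n},\qquad y_k=\frac{\lambda_k}{z(\lambda_k-w)},\qquad h=\frac az .
\]
In particular, $y_j=-\sqrt n\,\zeta/\omega$. Define
\[
\Phi(\zeta,\omega)=\omega F(y,h),\qquad\Psi_k(\zeta,\omega)=\sqrt n\,\omega\,\frac{\partial F}{\partial y_k}(y,h)\quad(k\ne j).
\]
These functions are holomorphic for $\zeta\in\mathbb C$ and $|\omega|<g_j\sigma\sqrt n$, and $\Phi(0,\omega)=\omega$. The Schur complement of the block $(1-h)I_n$ is
\[
I-D_y+\frac{D_yZ^TZ}{n(1-h)}=\frac1{z-a}\Sigma^{1/2}(\Sigma-w)^{-1}\big(\tau\Sigma+E-(z-a)w\big)\Sigma^{-1/2}.
\]
Therefore
\begin{equation}\label{EqChar}
\Phi(\zeta,\omega)=-\sigma\sqrt n\,e^{nh}(1-h)^n\,\frac{\det(\tau\Sigma+E-(z-a)w)}{(z-a)^d\prod_{k\ne j}(\lambda_k-w)} .
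\end{equation}

Suppose that $|\omega|\le K$ and that $\vartheta:=2K/(g_j\sigma\sqrt n)\le1$. For $k\ne j$, the ratio $(\lambda_k-1)/(\lambda_k-w)$ differs from $1$ by at most $\vartheta$. Using also
\[
\frac{\lambda_k}{\lambda_k-w}-x_k=\frac{(w-1)\lambda_k}{(\lambda_k-w)(\lambda_k-1)},
\]
we get
\begin{equation}\label{EqY}
y_k=\frac{\zeta x_k}\sigma(1+\vartheta_k)\quad(k\ne j),\qquad\sum_{k\ne j}y_k-nh=\sqrt n\,\zeta\omega\,\frac v{\sigma^2}(1+\vartheta_0),
\end{equation}
with $|\vartheta_k|,|\vartheta_0|\le\vartheta$. Thus Lemma \ref{LemSecond} applies on the torus $|\zeta|=r$, $|\omega|=K$, provided that
\begin{equation}\label{EqTorus}
r^2\big((1+\vartheta)^2+K^{-2}\big)\le q<1 .
\end{equation}
Let $\mathbb B(r,K)=\{|\zeta|\le r,|\omega|\le K\}$, and consider the convex combination
\[
\bar\Psi(r,K)=\sum_{k\ne j}\frac{\lambda_k}{nv(\lambda_k-1)^2}\sup_{\mathbb B(r,K)}|\Psi_k| .
\]
Under \eqref{EqTorus}, Cauchy's formula gives, for fixed $r'<r$ and $K'<K$,
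\begin{equation}\label{EqSup}
\E\sup_{\mathbb B(r',K')}|\Phi|^2\le C,\qquad\E\bar\Psi(r',K')^2\le C .
\end{equation}

\begin{lemma}\label{LemZero}
Let $0<r<1$, $K\le g_j\sigma\sqrt n/2$, $M\ge1$ and $\Theta=\max_{|\zeta|=r}|\tau|$. Suppose that for every $|\zeta|\le r$ the function $\Phi(\zeta,\cdot)$ has exactly one zero $\omega(\zeta)$ in $\{|\omega|\le K\}$, and that
\[
|\omega(\zeta)|<K,\qquad|\partial_\omega\Phi(\zeta,\omega(\zeta))|\ge1/M,\qquad r\bar\Psi(r,K)\le M .
\]
If $\sigma\ge\bar s/2$, then $\mathcal G(\Theta,C)$ holds with $C$ depending only on $K$ and $M$. Moreover, for $|\zeta|\le r$ and $|\tau|\ge\Theta$,
\begin{equation}\label{EqBranch}
\tau\lambda_j(1/\tau)=(z-a)\Big(1+\frac{\omega(\zeta)}{\sigma\sqrt n}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The function $\omega$ is holomorphic near $\{|\zeta|\le r\}$, with $\omega(0)=0$. Since $|a|\le\sigma^2$, the map $\zeta\mapsto\tau$ is injective on the unit disc, and it sends $\{|\zeta|<r\}$ onto the exterior of an ellipse. Hence $\zeta$ is a holomorphic function of $t=1/\tau$ near $\{|t|\le1/\Theta\}$.

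Averaging $|\tau|^2$ over $|\zeta|=r$ shows that $\Theta>\max(\sigma,|a|)$. If $z=a$, then $|a|>\sigma\ge|a|^{1/2}$, so that $\tau=1<|a|<\Theta$. Thus $z\ne a$ for $|t|\le1/\Theta$. By \eqref{EqChar}, $\mu=(z-a)w$ is then a simple eigenvalue of $\tau\Sigma+E$. This gives \eqref{EqBranch} and $\rho_j'>1/\Theta$. Since $\lambda_j(t)=(1-ta/z)w$, we also get
\begin{equation}\label{EqEVBound}
|\lambda_j(t)-1|\le\frac K{\sigma\sqrt n}+\frac{2|a|}{\sigma^2}.
\end{equation}

By symmetry, $P_j(t)=\psi\psi^T$ with $\psi\in\mathbb C^d$ and $\psi^T\psi=1$. We vary one $\lambda_k$, $k\ne j$, keeping $Z$, $\zeta$, $\sigma$ and $a$ fixed. This is permitted because \eqref{EqChar} holds for any value of the parameter $a$. The matrix $\tau\Sigma+E$ has the form $\Sigma^{1/2}H\Sigma^{1/2}$ with $H$ fixed, so $\lambda_k\,\partial\mu/\partial\lambda_k=\mu\psi_k^2$. Implicit differentiation of $\Phi=0$ now yields
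\[
\psi_k^2=\frac{\lambda_k}w\frac{\partial w}{\partial\lambda_k}=\frac{\lambda_k}{n\sigma^2(\lambda_k-w)^2}\,\frac{\zeta\Psi_k}{\partial_\omega\Phi}.
\]
Hence $\Delta:=\sum_{k\ne j}|\psi_k|^2\le4M^2v/\sigma^2\le8M^2$. As $|\psi_j^2-1|\le\Delta$,
\begin{equation}\label{EqEPBound}
\|P_j(t)-P_j\|_2^2\le2\Delta+4\Delta^2\le Cv/\sigma^2 .
\end{equation}
Cauchy's estimates turn \eqref{EqEVBound} and \eqref{EqEPBound} into \eqref{EqCoeff}.
\end{proof}

\subsection{Factorization of the characteristic polynomial}\label{SecFactor}
In this section Assumption \ref{AAll} holds, $\eps\to0$, and $\sigma=s$. Put
\[
\alpha=a/s^2,\qquad\beta=b/s^2,\qquad m_0=\lceil\log^2(1/\eps)\rceil,
\]
so that $\max(|\alpha|,\beta)=1$. We give each row $i$ the weight $\pi_i=n^{-1/2}$, each column $k\ne j$ the weight $\pi_k=x_k/(s\sqrt n)$, and column $j$ the weight $\pi_j=1$. Since $|x_k|\le2/g_j$, all weights except $\pi_j$ are at most $2\eps$ in modulus. Their squares sum to $1$ over the rows and to $\beta$ over the columns $k\ne j$.

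Let $\pi_\Gamma$ be the product of the weights of the vertices of $\Gamma$, and let $V_\Gamma=\pi_\Gamma\eta_\Gamma$. Define
\[
A_m=\sum_{|\Gamma|=m,\,j\notin\Gamma}V_\Gamma,\quad B_m=\sum_{|\Gamma|=m,\,j\in\Gamma}V_\Gamma,\quad U_m=\sum_{|\gamma|=m,\,j\notin\gamma}V_\gamma,\quad T_m=\sum_{|\gamma|=m,\,j\in\gamma}V_\gamma,
\]
where the last two sums run over single cycles. By orthogonality and \eqref{EqCount}, all four second moments are at most
\begin{equation}\label{EqPoly}
\sum_{|\Gamma|=m}\E V_\Gamma^2\le(m+1)^{L+1}.
\end{equation}
We write $A(\zeta)=\sum_{m\le m_0}A_m\zeta^m$, and define $B(\zeta)$ and $T(\zeta)$ in the same way. By \eqref{EqPoly}, these functions are $O_\P(1)$ uniformly on compact subsets of the unit disc.

Fix $l\ge2$, and consider tuples $(\Gamma_1,\dots,\Gamma_l)$ of families with $|\Gamma_i|\le m_0$. A tuple is \emph{balanced} if no edge lies in exactly one of its families. Otherwise $\E\prod_i\eta_{\Gamma_i}=0$. A vertex other than $j$ is \emph{crowded} if it lies in at least three of the families. Let $\nu$ be the number of crowded vertices, and let $\nu'$ be the total number of cycles, counted with multiplicity. Then
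\begin{equation}\label{EqMoment}
\E\prod_i|\eta_{\Gamma_i}|\le D^{\nu+\nu'},
\end{equation}
with $D$ depending only on $l$ and the moment bounds. To see this, factorize the expectation over the edges. An edge contributes at most $1$ unless it is one of the cycles of length one or lies in at least three families, and there are at most $\nu'+2l\nu$ such edges.

\begin{lemma}\label{LemCrowded}
For fixed $l$ and $D\ge1$, the sum of $D^{\nu+\nu'}\prod_i|\pi_{\Gamma_i}|$ over all balanced tuples with $\nu\ge1$ is $O(\eps m_0^C)$.
\end{lemma}

\begin{proof}
Superimpose the families, and label each edge by the set of families containing it. The labelled graph determines the tuple. Call $j$ and the crowded vertices \emph{nodes}. Any other vertex $u$ of this graph lies in exactly two families. It has at most two edges, each labelled by this pair, and it contributes the factor $\pi_u^2$.

A component without nodes is therefore a single cycle lying in exactly two families. We have $\sum_{|\gamma|=\ell,\,j\notin\gamma}\pi_\gamma^2\le1/\ell$. Hence the sum over all collections of such components is at most $\exp(l^2D^2\sum_{\ell\le m_0}1/\ell)\le m_0^C$.

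The remaining edges split into at most $2l(\nu+1)$ paths of constant label. Each path starts at a node, has no node in its interior, and ends at a node or at a vertex of degree one. Fix the nodes. Since $\nu\le2lm_0$, there are at most $m_0^C$ choices for the nodes at the ends of a path, its length and its label. The sum over its other vertices is at most $1$.

Finally, at most $l(\nu+1)$ of the cycles meet a node, and the sum over each crowded vertex gives at most $\sum_{u\ne j}|\pi_u|^3\le3\eps$. The total is thus bounded by $\sum_{\nu\ge1}(3\eps)^\nu m_0^{C(\nu+1)}$, and the claim follows.
\end{proof}

\begin{lemma}\label{LemCycles}
\leavevmode
\begin{itemize}
\item[(i)] Uniformly on compact subsets of the unit disc, $B=AT+O_\P(\eps^{1/3})$ and $1/A=O_\P(1)$.
\item[(ii)] Suppose that $\beta=1$, and let $e_3,\dots,e_{m_0}$ be deterministic real numbers with $\sum e_\ell^2=1$. Then $\sum e_\ell T_\ell$ converges in distribution to $\mathcal N(0,2)$.
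\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $m\le m_0$, and call a term negligible if its $L^2$-norm is $O(\eps^{1/2}m_0^C)$. Say that a cycle $\gamma$ \emph{overlaps} a family $\Gamma\not\ni j$ if they share a vertex but $\gamma$ is not a cycle of $\Gamma$. Since $\gamma$ is connected, there is then a common vertex at which $\gamma$ and $\Gamma$ have different edges. This vertex is crowded in every balanced tuple containing $\gamma$ and $\Gamma$. By \eqref{EqMoment} and Lemma \ref{LemCrowded} with $l=4$, any sum of $V_\gamma V_\Gamma$ over overlapping pairs is negligible.

The difference $\sum_\ell T_\ell A_{m-\ell}-B_m$ is such a sum. By \eqref{EqPoly}, the terms of degree above $m_0$ in $AT$ are $O_\P(m_0^Cr^{m_0})$ on $|\zeta|\le r$. This proves the first claim.

Next, expand $\sum_\ell\ell U_\ell A_{m-\ell}$ as a sum over pairs $(\gamma,\Gamma)$. Disjoint pairs give $mA_m$, and overlapping pairs are negligible. The pairs in which $\gamma$ is a cycle of $\Gamma$ give
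\[
\sum|\gamma|\,V_\gamma^2V_{\Gamma'},
\]
where $\gamma$ and $\Gamma'$ are disjoint, avoid $j$, and satisfy $2|\gamma|+|\Gamma'|=m$.

Replace $V_\gamma^2$ by $\E V_\gamma^2$ in this sum. The second moment of the error is a sum over tuples $(\gamma,\gamma,\Gamma',\tilde\gamma,\tilde\gamma,\tilde\Gamma')$. A term vanishes unless the tuple is balanced and $\gamma$ meets $\tilde\gamma$ or $\tilde\Gamma'$, in which case there is a crowded vertex. The error is thus negligible, by \eqref{EqMoment} and Lemma \ref{LemCrowded} with $l=6$. We may then drop the disjointness of $\gamma$ and $\Gamma'$, because a common vertex is again crowded. Up to negligible terms, we arrive at
\[
mA_m=\sum_\ell\ell U_\ell A_{m-\ell}-\sum_\ell\ell\,(\E U_\ell^2)A_{m-2\ell}.
\]
With $U(\zeta)=\sum_{\ell\le m_0}(U_\ell\zeta^\ell-\tfrac12\zeta^{2\ell}\E U_\ell^2)$, this means that $A'=U'A+o_\P(1)$ on compact sets. Since $U=O_\P(1)$ and $A(0)=1$, we conclude that $Ae^{-U}=1+o_\P(1)$.

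(ii) For $3\le\ell\le m_0$ we have $\E T_\ell^2=2+O(\ell^2\eps^2)$, the error coming from the requirement that vertices be distinct. Hence the variance of the sum tends to $2$. Its $l$-th moment is a sum over balanced $l$-tuples of cycles through $j$. By Lemma \ref{LemCrowded}, tuples with a crowded vertex contribute $o(1)$. In the other tuples the label is constant along each cycle, so the cycles coincide in pairs and different pairs meet only at $j$. Dropping this last restriction adds only balanced tuples with a crowded vertex. All moments therefore converge to those of $\mathcal N(0,2)$.
\end{proof}

\begin{lemma}\label{LemFactor}
For fixed $r<1$ and $K>0$ we have, uniformly on $\mathbb B(r,K)$,
\[
\Phi(\zeta,\omega)=G(\zeta,\omega)A(\zeta)\Big(\frac{1-\alpha\zeta^2}{1-\beta\zeta^2}\,\omega-T(\zeta)\Big)+O_\P(\eps^{1/3}),
\]
where
\[
G(\zeta,\omega)=(1-\beta\zeta^2)^{-1/2}\exp\Big(-\frac{(\beta-\alpha)^2\zeta^2\omega^2}{2(1-\beta\zeta^2)}\Big).
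\]
\end{lemma}

\begin{proof}
Enlarge $r$ and $K$ in such a way that $r^2(1+K^{-2})<1$, and work on the torus $|\zeta|=r$, $|\omega|=K$. Since $\vartheta\le2K\eps$, condition \eqref{EqTorus} eventually holds. By Lemma \ref{LemSecond}, $\sum_{m>m_0}F_m$ is $O(\eps)$ in $L^2$.

Now let $m=|\Gamma|\le m_0$ and $S=S(\Gamma)$. By \eqref{EqY},
\[
n^{-m}\prod_{k\in S}y_k=\zeta^m\pi_\Gamma\,(-1/\omega)^{\mathbf 1(j\in S)}\,(1+O(m_0\eps)).
\]
Substituting $\xi=e^{i\phi/\sqrt n}$ in \eqref{EqCS} and using Stirling's formula, we get
\[
c_S=\frac{1+O(m_0^2/n)}{\sqrt{2\pi}}\int_{|\phi|\le\pi\sqrt n}\xi^m\,e^{n\chi-i\sqrt n\phi}\,e^{-nh\chi}\prod_{k\notin S}(1+y_k\chi)\,d\phi .
\]
We have $\Re\chi=-|\chi|^2/2$ and $|\sum_{k\notin S}y_k-nh|\le C\sqrt n$. Together with $|1+x|\le\exp(\Re x+|x|^2/2)$, this bounds the integrand by $Ce^{-c\phi^2}$. We may thus restrict to $|\phi|\le\log(1/\eps)$ at a cost $O(\eps)$.

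In this range $|y_k\chi|\le C\eps|\phi|$ for $k\ne j$, and \eqref{EqY} gives
\begin{align*}
\frac1{\sqrt n}\Big(\sum_{k\notin S\cup\{j\}}y_k-nh\Big)&=(\beta-\alpha)\zeta\omega+O(m_0\eps),\\
\frac1n\sum_{k\notin S\cup\{j\}}y_k^2&=\beta\zeta^2+O(m_0\eps).
\end{align*}
Expanding $\chi$ and the logarithms of the factors with $k\ne j$ to second order yields
\[
c_S=\frac1{\sqrt{2\pi}}\int_{\mathbb R}e^{-(1-\beta\zeta^2)\phi^2/2+i(\beta-\alpha)\zeta\omega\phi}\Big(1-\frac{i\zeta\phi}\omega\Big)^{\mathbf 1(j\notin S)}d\phi+O(\eps m_0^C).
\]
The main term equals $G$ if $j\in S$, and $G\,(1-\alpha\zeta^2)/(1-\beta\zeta^2)$ if $j\notin S$. All error terms are deterministic and uniform in $S$. By orthogonality and \eqref{EqPoly},
\[
\Phi-G\Big(\frac{1-\alpha\zeta^2}{1-\beta\zeta^2}\,\omega A-B\Big)
\]
is $O(\eps m_0^C)$ in $L^2$, uniformly on the torus. Cauchy's formula gives the same bound for its supremum over the original bidisc. It remains to insert Lemma \ref{LemCycles}(i).
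\end{proof}

\subsection{Proof of Theorem \ref{ThmTaylor}}\label{SecProofTaylor}
(i) Take $\sigma=4\bar s$, so that $g_j\sigma\sqrt n\ge4$. Then \eqref{EqTorus} holds with $r=1/4$, $K=2$ and $q=1/3$. By \eqref{EqSup}, with probability at least $1-C/M^2$,
\[
\sup_{\mathbb B(1/8,1)}|\Phi-\omega|\le M\qquad\text{and}\qquad\bar\Psi(1/8,1)\le M .
\]
Since $\Phi(0,\omega)=\omega$, the Schwarz lemma gives $|\Phi-\omega|\le1/4$ on $\mathbb B(r,1)$, now with $r=1/(32M)$. By Rouch\'e's theorem, $\Phi(\zeta,\cdot)$ has exactly one zero in the unit disc. This zero has modulus at most $1/4$, and there $|\partial_\omega\Phi-1|\le1/3$ by Cauchy's estimate. Also $r\bar\Psi(r,1)\le1$. Lemma \ref{LemZero} thus applies with absolute constants and with $\Theta\le|a|+33M\sigma$. Rescaling $M$ completes the proof.

(ii) Take $\sigma=s$; note that $\bar s\le(1+\eps)s$. Fix $r<1$. For $K$ large, the supremum over $|\zeta|\le r$ of $|T(\zeta)(1-\beta\zeta^2)/(1-\alpha\zeta^2)|$ is at most $K/2$ with probability as close to one as we wish. On $\mathbb B(r,K)$ we have $1/(GA)=O_\P(1)$. Hence, by Lemma \ref{LemFactor} and Rouch\'e's theorem, $\Phi(\zeta,\cdot)$ has exactly one zero $\omega(\zeta)$ in $\{|\omega|\le K\}$ for all $|\zeta|\le r$, outside a further event of vanishing probability. The function $\omega$ does not depend on $K$. Uniformly for $|\zeta|\le r$, it satisfies $1/\partial_\omega\Phi(\zeta,\omega(\zeta))=O_\P(1)$ and
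\begin{equation}\label{EqOmega}
\frac{1-\alpha\zeta^2}{1-\beta\zeta^2}\,\omega(\zeta)=T(\zeta)+O_\P(\eps^{1/3}).
\end{equation}
By \eqref{EqSup}, $\bar\Psi(r,K)=O_\P(1)$. Lemma \ref{LemZero} thus applies with $\Theta\le\kappa+(1/r-r)s$, and the claim follows by taking $r$ close to $1$.\qed

\subsection{Proof of Theorem \ref{ThmRadius}}\label{SecProofRadius}
Part (i) is contained in Theorem \ref{ThmTaylor}(ii). For (ii), let $0<\delta<1$ and $\Omega=\{1/\rho_j<\kappa-\delta s\}$. Suppose that $\P(\Omega)$ is bounded away from zero along a subsequence. Passing to further subsequences as needed, we assume that $\alpha\to\alpha_0\in[-1,1]$.

We use the coordinate
\[
Y=(\tau+a)/s=1/\zeta+\alpha\zeta .
\]
The image of the unit circle converges to $\mathcal E=\{1/\zeta+\alpha_0\zeta:|\zeta|=1\}$. By the definition of $\kappa$, there is a fixed $Y_*\in\mathcal E$ with $|Y_*-a/s|=\kappa/s+o(1)$. If $|\alpha_0|=1$, then $\mathcal E$ is the segment with endpoints $\pm2\sqrt{\alpha_0}$, and by convexity we can take $Y_*$ to be an endpoint. On $\Omega$, the function
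\[
f(Y)=\big(\tau\lambda_j(1/\tau)+a\big)/s,\qquad\tau=sY-a,
\]
is holomorphic for $|\tau|>\kappa-\delta s$. This region eventually contains the disc $\mathcal D=\{|Y-Y_*|<\delta/2\}$.

\medskip\noindent\emph{Step 1: an a priori bound.}
Fix $r<1$. By \eqref{EqBranch},
\begin{equation}\label{EqF}
f(Y)=\frac1\zeta+\Big(\frac1\zeta-\frac as\Big)\frac{\omega(\zeta)}{s\sqrt n}
\end{equation}
for small $\zeta\ne0$. The identity extends to all $0<|\zeta|<r$ with $|\tau|>\kappa-\delta s$. Indeed, in the $\tau$-plane this set is the complement of the union of two compact convex sets, and so it is connected. Since $1/(s\sqrt n)\le\eps$ and $|a|/(s^2\sqrt n)\le\eps$, we find that on $\Omega$,
\begin{equation}\label{EqFLimit}
f(Y)=1/\zeta+O_\P(\eps)\quad\text{uniformly on compact subsets of the exterior of }\mathcal E .
\end{equation}

By the identity theorem, $\tau\lambda_j(1/\tau)$ is an eigenvalue of $\tau\Sigma+E$ throughout its domain. Testing against a unit eigenvector and using $\Sigma>0$ shows that
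\[
\Im f(Y)\cdot\Im Y\ge0 .
\]
Choose a fixed point $Y_1$ exterior to $\mathcal E$ and close to $Y_*$. By \eqref{EqFLimit}, $f(Y_1)$ and $f'(Y_1)$ are bounded by a constant, outside an event of vanishing probability.

If $Y_*\notin\mathbb R$, we apply the Borel--Carath\'eodory inequality on a disc around $Y_1$ that lies in $\mathcal D\setminus\mathbb R$ and contains $Y_*$. If $Y_*\in\mathbb R$, we take $Y_1$ real with $|Y_1-Y_*|=\delta/16$ and use Rogosinski's argument \cite{R32}. The Taylor coefficients $f_m$ at $Y_1$ are real, and $\sum_mf_m(\delta/4)^m\sin m\phi\ge0$ on $[0,\pi]$. Integrating against $\sin m\phi$ and using $|\sin m\phi|\le m\sin\phi$ gives $|f_m|(\delta/4)^{m-1}\le mf_1$.

In both cases there is a fixed disc $\mathcal D'$ around $Y_*$ such that on $\Omega$, outside an event of vanishing probability,
\begin{equation}\label{EqApriori}
\sup_{\mathcal D'}|f|\le C .
\end{equation}

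\medskip\noindent\emph{Step 2: the case $|\alpha_0|=1$.}
In each model choose an outcome in $\Omega$, in such a way that \eqref{EqApriori} holds and $f-1/\zeta\to0$ on a fixed open subset of $\mathcal D'\setminus\mathcal E$. By Montel's theorem, a subsequence of these functions converges to a holomorphic function $f_\infty$ on $\mathcal D'$. It satisfies $f_\infty^2-Yf_\infty+\alpha_0=0$, that is,
\[
(2f_\infty-Y)^2=Y^2-4\alpha_0 .
\]
This is impossible, because the right-hand side has a simple zero at $Y_*$.

\medskip\noindent\emph{Step 3: the case $|\alpha_0|<1$.}
Now $\beta=1$ eventually. The leading term $1/\zeta$ continues across $\mathcal E$, so the obstruction has to come from the fluctuations. Choose $\zeta_0$ on the unit circle and $r_0>0$ such that the closed disc $\mathcal D_0=\{|\zeta-\zeta_0|\le r_0\}$ avoids the real axis and is eventually mapped into $\mathcal D'$ by $\zeta\mapsto Y$.

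Let $1-r_0<r<1$. On $\mathcal D_0$ we have $|1/\zeta-a/s|\ge|\Im(1/\zeta)|\ge c$. By \eqref{EqF} and \eqref{EqApriori}, on $\Omega$ the function
\[
H(\zeta)=\frac{1-\alpha\zeta^2}{1-\zeta^2}\,\omega(\zeta)
\]
extends holomorphically to $\mathcal U=\{|\zeta|\le r\}\cup\mathcal D_0$, and $\sup_{\mathcal U}|H|=O_\P(s\sqrt n)$.

Let $Q(\zeta)=(1+\zeta_0/\zeta)/2$. We have $|Q|<1$ for $|\zeta|\ge1$, $\zeta\ne\zeta_0$. By compactness, there are $c_0>0$ and $r_1<1$ such that $|Q|\le e^{-c_0}$ on $\partial\mathcal U$ for every $r\ge r_1$. Set
\[
p=\lceil(2/c_0)\log(s\sqrt n)\rceil .
\]
Then $p\to\infty$, because $s\sqrt n\ge1/\eps$. The assumption in (ii) gives $p\le C_1\log(1/\eps)\le m_0$, with $C_1$ independent of $r$. We can therefore fix $r$ so close to $1$ that $r^{-p}\le\eps^{-1/6}$.

We evaluate
\[
\mathcal I=\oint H(\zeta)Q(\zeta)^p\,\frac{d\zeta}{2\pi i\zeta}
\]
along two contours. Along $\partial\mathcal U$, we get $\mathcal I=O_\P(s\sqrt n\,e^{-c_0p})=O_\P(e^{-c_0p/2})$. Along $|\zeta|=r$, where $|Q|\le1/r$, equation \eqref{EqOmega} gives
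\[
\mathcal I=\sum_{\ell=1}^p2^{-p}\binom p\ell\zeta_0^\ell\,T_\ell+O_\P(\eps^{1/6}).
\]
The terms with $\ell\le2$ are $O_\P(p^22^{-p})$. Hence, on $\Omega$,
\begin{equation}\label{EqSmall}
\sum_{\ell=3}^p2^{-p}\binom p\ell\zeta_0^\ell\,T_\ell=o_\P(p^{-1/2}).
\end{equation}
The moduli of the coefficients in \eqref{EqSmall} sum to $1-o(1)$. So either their real parts or their imaginary parts have Euclidean norm at least $p^{-1/2}/2$. By Lemma \ref{LemCycles}(ii), the corresponding part of the sum, divided by this norm, converges in distribution to $\mathcal N(0,2)$. The limit has no atom at zero, so \eqref{EqSmall} forces $\P(\Omega)\to0$. This contradiction completes the proof.\qed

\subsection{Proof of Theorem \ref{ThmWigner}}\label{SecWigner}
Shift $\Sigma$ so that $\lambda_j=0$, and put $s=\|R_j\|_2$. We now use
\[
F(y,h)=e^{-h^2/2}\det\big(I+D_y(W+hI)\big)
\]
and the complete graph with loops on $\{1,\dots,d\}$. There are three kinds of cycles: loops, of length $1$, with $\eta_\gamma=W_{kk}$; edges, of length $2$, with $\eta_\gamma=1-W_{kl}^2$; and simple closed paths through $\ell\ge3$ vertices, with $\eta_\gamma=2(-1)^{\ell-1}\prod_{e\in\gamma}W_e$. Let $S(\Gamma)$ be the vertex set of $\Gamma$. The $\eta_\Gamma$ are orthogonal, and the sum in \eqref{EqCount} is at most $m!(m+1)^L$.

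The Leibniz formula gives $F=\sum_\Gamma\eta_\Gamma c_{S(\Gamma)}\prod_{k\in S(\Gamma)}y_k$. Here $e^{h^2/2}c_S$ is a sum over the matchings of $S^c$, with weight $-y_ky_l$ for each matched pair and $1+hy_k$ for each unmatched vertex. Since the moments of a standard normal variable count perfect matchings,
\begin{align*}
c_S&=\frac{e^{-h^2/2}}{\sqrt{2\pi}}\int_{\mathbb R}e^{-\phi^2/2}\prod_{k\notin S}(1+y_k(h+i\phi))\,d\phi\\
&=\frac1{\sqrt{2\pi}}\int_{\mathbb R}e^{-\phi^2/2-ih\phi}\prod_{k\notin S}(1+iy_k\phi)\,d\phi,
\end{align*}
where the second step shifts the contour by $ih$.

Suppose that $\sum|y_k|^2\le q<1$ and $|\sum y_k-h|\le K$. We use the elementary inequality from the proof of Lemma \ref{LemSecond}, with $\chi=i\phi$ and with $m$ in place of $m/n$. This gives
\[
\sum_{|S|=m}|c_S|^2\prod_{k\in S}|y_k|^2\le Cm^{-m}e^{qm},\qquad\E|F_m|^2\le C(m+1)^{L+1}e^{-(1-q)m}.
\]

For $\sigma\ge s$, set $t=\zeta/\sigma$, $y_k=t/(\lambda_k-\omega/\sigma)$, $h=t\tr R_j$ and $\Phi=\omega F$. Then
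\[
\Phi(\zeta,\omega)=-\sigma e^{-h^2/2}\,\frac{\det(\Sigma+tW-\omega/\sigma+t^2\tr R_j)}{\prod_{k\ne j}(\lambda_k-\omega/\sigma)} .
\]
A simple zero $\omega(\zeta)$ thus gives the simple eigenvalue $\omega(\zeta)/\sigma-t^2\tr R_j$ of $\Sigma+tW$. For $|\omega|\le K$ and $\vartheta=2K\|R_j\|_\infty/\sigma\le1$, the analogue of \eqref{EqY} is
\[
y_j=-\frac\zeta\omega,\qquad y_k=\frac\zeta{\sigma\lambda_k}(1+\vartheta_k),\qquad\sum_{k\ne j}y_k-h=\zeta\omega\,\frac{s^2}{\sigma^2}(1+\vartheta_0).
\]
Hence the bound for $\Phi$ in \eqref{EqSup} again holds under \eqref{EqTorus}. With $\sigma=4s$, the Schwarz lemma and Rouch\'e's theorem give the first claim as in Section \ref{SecProofTaylor}(i).

Now let $\sigma=s$, $\pi_j=1$, and $\pi_k=1/(s\lambda_k)$ for $k\ne j$. Then $|\pi_k|\le\eps$ for $k\neq j$, and $\sum_{k\ne j}\pi_k^2=1$. The proofs of Lemmas \ref{LemCrowded} and \ref{LemCycles} carry over, with loops and edges taking the place of the cycles of length one in \eqref{EqMoment}. Expanding the last integral for $c_S$ on $|\phi|\le\log(1/\eps)$ gives the Gaussian integral in the proof of Lemma \ref{LemFactor}, with $\alpha=0$ and $\beta=1$. So Lemma \ref{LemFactor} and \eqref{EqOmega} hold with these values, and the second claim follows.

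Finally, let $0<\delta<1$ and suppose that $\rho_js>1+\delta$. We have $|\Im\lambda_j(t)|\le|t|\|W\|_\infty$ and $\lambda_j(0)=0$. The Borel--Carath\'eodory inequality gives $s|\lambda_j(t)|\le C\|W\|_\infty=O_\P(d)$ for $|\zeta|\le1+\delta/2$. Since $|\tr R_j|\le s\sqrt d$, the function $\omega(\zeta)=s(\lambda_j(t)+t^2\tr R_j)$ is holomorphic and $O_\P(d)$ on this disc. Step 3 of Section \ref{SecProofRadius} applies with $\zeta_0=i$, $r_0=\delta/2$, and $d$ in place of $s\sqrt n$. It shows that $\P(\rho_js>1+\delta)\to0$.\qed

\subsection{Proofs for the consequences}\label{SecCons}

\begin{proof}[Proof of \eqref{EqSbar}]
With $x_k=\lambda_k/(\lambda_k-\lambda_j)$ we have $nv=\sum_{k\ne j}x_k(x_k-1)$, where $x_k>1$ for $k<j$ and $x_k<0$ for $k>j$. Each term of
\[
na-(j-1)=\sum_{k<j}(x_k-1)+\sum_{k>j}x_k
\]
is at most $x_k(x_k-1)$ in modulus, which gives the first claim. The second follows from $\lambda_j/|\lambda_k-\lambda_j|=|x_k-1|\le1+\sqrt{x_k(x_k-1)}$. Together with $b=a+v$, they give $\bar s^2\le C(j/n+v)$. Conversely, $v\le2s^2$, $(j-1)/n\le b$ and $1/n\le\bar s^2$.
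\end{proof}

\begin{proof}[Proof of Corollaries \ref{CorThreshold} and \ref{CorIndex}]
If $\kappa_\infty=0$, then $\bar s\to0$ and we apply Theorem \ref{ThmTaylor}(i). Otherwise $s\le\kappa\le s^2+2s$ shows that $s\asymp1$. Then $\eps$ is polynomially small in $n$, and we apply Theorems \ref{ThmRadius} and \ref{ThmTaylor}(ii). If a power series has radius $\rho>1$, then the $p$-th roots of the norms of its remainders at $t=1$ have upper limit $1/\rho$. This proves Corollary \ref{CorThreshold}.

In the setting of Corollary \ref{CorIndex}, \eqref{EqSbar} gives the gap condition and $a,b\to\gamma$. Hence $\kappa\to\gamma+2\sqrt\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropGap}]
Let $\lambda_k$ be an eigenvalue closest to $\lambda_j$, and let $e=(u_j+iu_k)/\sqrt2$. Let $O_\phi$ be the rotation of the plane spanned by $u_j$ and $u_k$ that multiplies $e$ by $\exp(i\phi)$. With $W=n^{-1}Z^TZ-I$, the matrix $E_\phi=\Sigma^{1/2}O_\phi WO_\phi^T\Sigma^{1/2}$ has the same law as $E$. It is a trigonometric polynomial of degree $2$ in $\phi$, with top coefficient $\xi E_*$, where
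\[
E_*=\Sigma^{1/2}ee^T\Sigma^{1/2},\qquad\xi=\bar e^TW\bar e .
\]
The coefficient $\lambda_j^{(m)}$ is a homogeneous polynomial of degree $m$ in the perturbation. So $\lambda_j^{(m)}(E_\phi)$ has degree $2m$ in $\phi$ and top coefficient $\xi^m\lambda_j^{(m)}(E_*)$.

For a monic polynomial $\mathcal P$ of degree $4m$, H\"older's inequality applied to its linear factors gives $\int_0^{2\pi}|\mathcal P(\exp(i\phi))|^{-1/(8m)}d\phi\le C$. Averaging over $\phi$, we obtain
\[
\E|\lambda_j^{(m)}(E)|^{-1/(8m)}\le C\,\E|\xi|^{-1/8}\,|\lambda_j^{(m)}(E_*)|^{-1/(8m)} .
\]
We have $|\xi|\ge|W_{jk}|$, and $nW_{jk}$ is distributed as a standard normal variable times an independent $\chi_n$ variable. Hence $\E|\xi|^{-1/8}\le Cn^{1/16}$.

On the span of $u_j$ and $u_k$, the matrix $\Sigma+tE_*$ has determinant $\lambda_j\lambda_k$ and trace $\lambda_j+\lambda_k+t(\lambda_j-\lambda_k)/2$. Its discriminant has a simple zero of modulus
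\[
\frac{2|\lambda_j-\lambda_k|}{(\sqrt{\lambda_j}+\sqrt{\lambda_k})^2}\le\frac{2g_j}{\lambda_j}.
\]
Thus $\liminf_m|\lambda_j^{(m)}(E_*)|^{-1/m}\le2g_j/\lambda_j$. The claim follows from the Cauchy--Hadamard formula and Fatou's lemma.
\end{proof}

\section{Applications}\label{SecAppl}
We assume bounded moments of all orders. Statements on convergence and divergence hold with probability tending to one.

\subsection{Sub-exponential decay of eigenvalues}
Let $\lambda_k=e^{-k^\nu}$ with $0<\nu\le1$. The terms of $nv$ are $(2\sinh((k^\nu-j^\nu)/2))^{-2}$. They are at most $Cj^{2-2\nu}(k-j)^{-2}$ for $k\le2j$ and at most $Ce^{-ck^\nu}$ for $k>2j$. Hence $nv\le Cj^{2-2\nu}$, as noted in \cite{W19}.

If $\nu>1/2$, then Corollary \ref{CorIndex} places the threshold at $j/n=3-2\sqrt2\approx0.172$. If $\nu\le1/2$, then $\bar s\asymp\lambda_j/(g_j\sqrt n)\asymp j^{1-\nu}/\sqrt n$. In that case the series converge for $j\ll n^{1/(2-2\nu)}$ by Theorem \ref{ThmTaylor}(i). For Gaussian data they diverge for $j\gg n^{1/(2-2\nu)}$ by Proposition \ref{PropGap}. For every $\nu<1$, these ranges exceed the range $j\le cn^{1/(2-\nu)}$ of \eqref{EqWahl} by a power of $n$.

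\subsection{Polynomial decay and eigenvalue separation}
Let $\lambda_k=k^{-2}$, $j\ge2$ and $d\ge2j$. Then $x_k=\frac j2(\frac1{j-k}+\frac1{j+k})$. Hence $\bar s\asymp j/\sqrt n$, while cancellation gives $|a|\le Cj/n$. The series converge for $j\ll\sqrt n$, and for Gaussian data they diverge for $j\gg\sqrt n$. In the first case, \eqref{EqRemainder} with $p=1$ gives
\[
\frac{|\hat\lambda_j-\lambda_j|}{g_j}+\|\hat P_j-P_j\|_2=O_\P\Big(\frac j{\sqrt n}\Big).
\]
It is conjectured in \cite[Section 4.5]{W19} that $\hat\lambda_j$ can no longer be matched with $\lambda_j$ once \eqref{EqWahl} fails by a large factor. Here the left-hand side of \eqref{EqWahl} is of order $j^2\log j$. The choice $j\sim\sqrt n/(\log n)^{1/4}$ thus shows that the conjecture, read as a statement in probability, does not hold for all spectra.

\subsection{Spiked models}
Let $\lambda_1=1+\theta$ with $\theta>0$ fixed, $\lambda_2=\dots=\lambda_d=1$, $j=1$, and $d/n\to\gamma\in(0,\infty)$. Then $a\to-\gamma/\theta$ and $b\to\gamma/\theta^2$. The top empirical eigenvalue separates from the bulk if and only if $\theta>\sqrt\gamma$ \cite{BBP05,BS06}. In this range, \eqref{EqKappaExplicit} gives
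\[
\kappa_\infty^2=\Big(1+\frac\gamma{4\theta}\Big)\cdot\begin{cases}\gamma(1+1/\theta)^2&\text{if }\theta\le1,\\ 4\gamma/\theta&\text{if }\theta\ge1.\end{cases}
\]
For $\gamma=1$, the eigenvalue separates as soon as $\theta>1$, but its perturbation series diverges for all $\theta<2+\sqrt5$ and converges for $\theta>2+\sqrt5$.

For Wigner perturbations the two thresholds coincide. If $\Sigma=\theta P_1$ and $E=W/\sqrt d$, then Theorem \ref{ThmWigner} gives $\rho_1,\rho_1'\to\theta$. The series therefore converge for $\theta>1$, which is exactly the range in which an outlier appears \cite{FP07}. The conditions of \cite{K95} and \cite{W19} both require $\theta>4$.

\end{document}
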